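\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}

\title{Uniform and sharp large $N$ estimates\\ for the precursors of free cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The precursors $K_n$ are invariant polynomials of an $N\times N$ matrix which are additive under sums of conjugacy orbits. Lacroix and Zuber described their convergence to the free cumulants $\kappa_n$, and their topological expansion, for the unitary group and at fixed degree. We bound the remainder of this expansion, to every order, for every Dyson index $\beta\in(0,\infty]$ and in the whole range of degrees $n\le N$. The proof continues $N$ to imaginary values, where a Hilbert space estimate is available. In the unitary case we obtain optimal results for matrices of spectral radius at most one. We determine the exponential size of $K_n$ up to $n=N$. We show that the relative error of $K_n\approx\kappa_n$ has exact order $n^4/N^2$ for degrees up to a constant times $\sqrt N$. Finally, the generating integral of Lacroix and Zuber converges uniformly to the $\Rc$-transform on the closed disc of radius $r_*=0.278\ldots$, where $r_*e^{1+r_*}=1$, and on no larger disc.

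\medskip\noindent\emph{Keywords}: free cumulants, HCIZ integral, Jack polynomials, topological expansion, $\Rc$-transform.
\end{abstract}

\section{Introduction}

\subsection{Free cumulants and their precursors}

Let $A$ be a complex $N\times N$ matrix with eigenvalues $a_1,\dots,a_N$ and moments $m_k=\frac1N\Tr A^k$. Its free cumulants $\kappa_n$ and its $\Rc$-transform are defined by
\begin{equation}\label{free}
g(w)=1+\sum_{k\ge1}m_kw^k,\qquad 1+\sum_{n\ge1}\kappa_n\,\bigl(wg(w)\bigr)^n=g(w),\qquad x\Rc_A(x)=\sum_{n\ge1}\kappa_nx^n .
\end{equation}
Free cumulants become additive under $(A,B)\mapsto A+UBU^\dagger$, with $U$ Haar distributed, only in the large $N$ limit. Capitaine and Casalis \cite{CC06} found polynomials $K_n$, $n\le N$, whose average is exactly additive at finite $N$. They belong to a family $K_\nu$ indexed by partitions.

Lacroix and Zuber \cite{LZ} recovered these \emph{precursors} from the HCIZ integral. The asymptotic part of their main theorem \cite[Theorem 1]{LZ} consists of three statements. Point 4 says that $K_\nu$ tends to $\kappa_\nu=\prod_i\kappa_{\nu_i}$. Point 5 expands $K_\nu$ in powers of $1/N^2$, with monotone Hurwitz numbers as coefficients. Point 7 says that
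\begin{equation}\label{genint}
\Kc^{(N)}(A;x)=\frac1N\int_{\U(N)}DU\,e^{N\Tr(AU^\dagger)}\,\Tr\frac1{1-xU},\qquad |x|<1,
\end{equation}
generates the $K_n$, so that $(\Kc^{(N)}-1)/x$ tends to the $\Rc$-transform.

These statements concern $\U(N)$ and a degree which stays fixed as $N$ grows. In particular the last limit is obtained coefficient by coefficient, and \cite[Section 4.2]{LZ} asks for a direct proof. Our purpose is to remove both restrictions, and to find the domain in which each limit really holds.

\subsection{Main results and plan of the paper}

Fix $\beta\in(0,\infty]$ and put $\alpha=2/\beta$, $\gamma=\max(1,\alpha)$. Let $p_\nu$ be the Newton polynomials and $J_\lambda$ the Jack polynomials of parameter $\alpha$. The box in row $i$ and column $j$ has content $c=\alpha(j-1)-(i-1)$. Define a linear operator on symmetric functions by
\[
\Cc_\hbar J_\lambda=C_\lambda(\hbar)J_\lambda,\qquad C_\lambda(\hbar)=\prod_{\square\in\lambda}\bigl(1+\hbar\,c(\square)\bigr).
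\]

\begin{definition}
For a partition $\nu$ of $n\le N$, of length $\ell$, the precursor of index $\beta$ is
\begin{equation}\label{def}
K_\nu(A)=N^{-\ell}\,\bigl(\Cc_{1/N}^{-1}\,p_\nu\bigr)(a_1,\dots,a_N).
\end{equation}
We write $K_n=K_{(n)}$ and $\Pc^{(N)}(A;x)=\sum_{n=1}^NK_n(A)x^n$.
\end{definition}

For $\beta=2$ these are the polynomials of \cite{LZ}. For $\beta=1,4$ the $K_n$ are additive under sums of orthogonal or symplectic orbits, and for $\beta=\infty$ they are the finite free cumulants of \cite{AP} (see Section \ref{spherical}).

Let $\Bc_N$ be the set of complex $N\times N$ matrices of spectral radius at most $1$, and let $\|f\|_N=\sup_{A\in\Bc_N}|f(A)|$. Any other matrix reduces to this case by homogeneity.

\begin{theorem}[all $\beta$]\label{T1}
Let $\beta\in(0,\infty]$.
\begin{enumerate}
\item There are polynomials $K_{\nu,i}$ in the moments, independent of $N$, with $K_{\nu,0}=\kappa_\nu$ and the following property. For all $1\le n\le N$, all $\nu\vdash n$ of length $\ell$, and all integers $q\ge0$,
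\begin{equation}\label{main}
\Bigl\|K_\nu-\sum_{i<q}N^{-i}K_{\nu,i}\Bigr\|_N\le 15\cdot2^n\Bigl(\frac{2\gamma n^2}{N}\Bigr)^{q}\exp\Bigl(\frac{2.3\,n^2+2(\ell-1)\sqrt{\alpha n}}{N}\Bigr).
\end{equation}
\item For $A\in\Bc_N$ and $|x|\le1/20$, we have $|\Pc^{(N)}(A;x)-x\Rc_A(x)|\le C\gamma/N$.
\item In top degree, $\|K_N\|_N\ge N^{N-1}/\prod_{i=1}^{N-1}(\alpha+i)$. Hence, for fixed $\beta$, the polynomials $\Pc^{(N)}$ are not uniformly bounded on any disc of radius larger than $1/e$.
\end{enumerate}
\end{theorem}

The case $q=1$ of \eqref{main} is a quantitative form of point 4 of \cite{LZ}. For $\beta=2$ the odd terms vanish and \eqref{main} bounds the remainder in their point 5. For $q=0$ the base $2$ cannot be lowered, whatever $\beta$, since the cumulant $\kappa_{2k}$ of the uniform law on $\{\pm1\}$ is a Catalan number up to sign. By point 3, the exponential factor cannot be dropped either.

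In the unitary case we can find the optimal statements.

\begin{theorem}[$\beta=2$]\label{T2}
\leavevmode
\begin{enumerate}
\item For all $2\le n\le N$,
\begin{equation}\label{Ubound}
\|K_n\|_N\le u_{n,N}:=\frac{2^{n-1}}{n-1}\prod_{j=1}^{n-1}\Bigl(1+\frac{2j-n}{N}\Bigr)^{-1}.
\end{equation}
If $n$ and $N$ are even, then $\|K_n\|_N\ge u_{n,N}/\sqrt{2n}$.
\item For $n\le\sqrt N$ we have $\|K_n-\kappa_n\|_N\le C\,2^nn^{5/2}/N^2$. There are absolute constants $n_0$ and $c_0>0$ such that, for $n_0\le n\le c_0\sqrt N$,
\[
\|\kappa_n\|_N\asymp 2^nn^{-3/2},\qquad \frac{\|K_n-\kappa_n\|_N}{\|\kappa_n\|_N}\asymp\frac{n^4}{N^2}.
\]
\item The difference $\Pc^{(N)}(A;x)-x\Rc_A(x)$ tends to $0$ uniformly in $A\in\Bc_N$ and $|x|\le r$ if and only if $r\le1/e$. It is ${\rm O}(N^{-2})$ when $r<1/e$.
\item Let $r_*=0.27846\ldots$ be the positive root of $re^{1+r}=1$. For $A\in\Bc_N$ and $|x|\le r_*$,
\begin{equation}\label{disc}
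\bigl|\Kc^{(N)}(A;x)-1-x\Rc_A(x)\bigr|\le\frac{C}{N^2}+\frac2N\bigl(|x|e^{1+|x|}\bigr)^N .
\end{equation}
For the identity matrix and any $x\in(r_*,1)$, the left-hand side grows exponentially with $N$.
\end{enumerate}
\end{theorem}

By point 2, the relative error tends to zero for all degrees between $n_0$ and $n(N)$ if and only if $n(N)={\rm o}(\sqrt N)$. Point 4 gives the direct proof requested in \cite{LZ}. It also shows that the limit fails in part of the disc where both functions are defined.

Section \ref{secop} expresses $K_\nu$ as a matrix element of a product of resolvents, and Section \ref{secunif} deduces Theorem \ref{T1}. Section \ref{secunit} proves points 1 and 2 of Theorem \ref{T2}, and Section \ref{secgen} proves points 3 and 4. Section \ref{secdisc} states what remains open.

\subsection{A short review of related work}

\begin{itemize}
\item Orthogonal and symplectic matrix cumulants go back to \cite{CC07}. For general $\beta$ and fixed degree, the asymptotics of the coefficients of the spherical integral are studied by Yao \cite{Yao}, Cuenca and Xu \cite{CX}, and Xu \cite{Xu}. The last two works use the topological expansion of Chapuy and Do{\l}\k{e}ga \cite{CD}, on which we also rely. The new content of Theorem \ref{T1} is the estimate uniform in the degree. We claim no novelty for the existence of the expansion.
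\item For $\beta=\infty$, Arizmendi and Fujie \cite{AF} compare the untruncated finite $\Rc$-transform with its limit, with error ${\rm O}(1/N)$, for negative spectra and real arguments.
\item Collins and Matsumoto \cite{CM} and Nissim \cite{Nis} estimate Weingarten functions of growing degree. Nissim reaches the optimal range $n={\rm o}(N^{2/3})$. A precursor is a signed sum of $n!$ such terms, and its threshold turns out to be different. Novak \cite{Nov} treats the $\beta=2$ HCIZ free energy on a sufficiently small complex polydisc.
\item Our main tool is the Lax operator of Nazarov and Sklyanin \cite{NS}, whose Toeplitz structure was used for asymptotics by Moll \cite{Moll}. The idea of bounding a rational function of $1/N$ by classical approximation theory is in the spirit of \cite{CGTH}. Summing hook Schur functions through their generating series is a standard device for one-part Hurwitz numbers \cite{GJV}.
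\end{itemize}

\subsection{Notations and prerequisites}

The letter $C$ without index denotes an absolute constant, which may change from line to line. We write $a\asymp b$ if $a/b$ lies between two positive absolute constants, and $[w^n]$ extracts a coefficient.

Let $\Sc=\C[p_1,p_2,\dots]$, with $\deg p_k=k$, and let $z_\nu$ be the order of the centraliser of a permutation of cycle type $\nu$. For $\alpha>0$, equip $\Sc$ with the Hermitian product $\langle p_\nu,p_{\nu'}\rangle=\alpha^{\ell(\nu)}z_\nu\delta_{\nu\nu'}$. The adjoint of multiplication by $p_k$ is $p_k^*=\alpha k\,\partial/\partial p_k$. We use the following facts from \cite{St}. The $J_\lambda$ form an orthogonal basis, with squared norms denoted by $j_\lambda$. In terms of the elementary symmetric functions $e_k$,
\begin{equation}\label{column}
J_{(1^n)}=n!\,e_n,\qquad j_{(1^n)}=n!\,\alpha(\alpha+1)\cdots(\alpha+n-1).
\end{equation}
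The $J_\lambda$ are polynomial in $\alpha$. At $\alpha=0$ they become the basis $\prod_j\lambda_j'!\,e_{\lambda'_j}$, where the $\lambda_j'$ are the column lengths. At $\alpha=1$ they are multiples of the Schur functions $s_\lambda$.

Note that $C_\lambda(1/N)>0$ when $|\lambda|\le N$. Thus \eqref{def} makes sense and is continuous in $\alpha\ge0$.

\section{Precursors for arbitrary $\beta$}\label{secop}

\subsection{The spherical integral and additivity}\label{spherical}

This subsection explains the definition; it is not used in the estimates. For $\alpha>0$, the multivariate Bessel function is \cite{OO}
\[
Z(A,B;z)=\sum_{\ell(\lambda)\le N}z^{|\lambda|}\frac{J_\lambda(A)J_\lambda(B)}{j_\lambda\,C_\lambda(1/N)}
=\sum_{|\nu|\le N}z^{|\nu|}\frac{(N/\alpha)^{\ell(\nu)}}{z_\nu}K_\nu(A)\,p_\nu(B)+{\rm O}(z^{N+1}).
\]
The second equality follows from the Cauchy identity $\sum_\lambda J_\lambda\otimes J_\lambda/j_\lambda=\sum_\nu p_\nu\otimes p_\nu/(\alpha^{\ell(\nu)}z_\nu)$.

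For $\beta=1,2,4$, $Z$ is the Haar average of $\exp(\frac\beta2Nz\Tr UAU^\dagger B)$ over the orthogonal, unitary or symplectic group. The average of $Z(A+UA'U^\dagger,B;z)$ is therefore $Z(A,B;z)Z(A',B;z)$. For other $\beta$ this product rule is the definition of $\beta$-addition \cite{BCG}. As in \cite{LZ}, the coefficient of $z^np_n(B)$ then shows that the average of $K_n$ over the sum is $K_n(A)+K_n(A')$.

At $\alpha=0$, the operator $\Cc_{1/N}^{-1}$ is multiplicative, and it multiplies $e_k$ by $N^k(N-k)!/N!$. Hence
\[
\exp\Bigl(-N\sum_{n\le N}K_n\frac{x^n}n\Bigr)=\sum_{k\le N}\frac{(N-k)!}{N!}\,e_k\,(-Nx)^k+{\rm O}(x^{N+1}),
\]
which is the defining relation of the finite free cumulants \cite{AP}.

\subsection{An operator formula}

Assume $\alpha>0$. Let $\Fc=\Sc[y]$, with $\deg y=1$ and $\|\sum_kv_ky^k\|^2=\sum_k\|v_k\|^2$. Let $\Fc_n$ be its finite-dimensional subspace of degree at most $n$. Multiplication by $y$ is an isometry $Y$, whose adjoint $Y^*$ is the backward shift. The Lax operator
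\[
L=\sum_{k\ge1}\bigl(p_kY^{*k}+p_k^*Y^k\bigr)+(\alpha-1)\,y\partial_y
\]
preserves the degree and is self-adjoint. Define $\Theta:y\Fc\to\Sc$ by $\Theta(y^kf)=p_kf$ for $f\in\Sc$.

We use the decomposition equations of Chapuy and Do{\l}\k{e}ga \cite[Theorem 6.1]{CD}, where $Y,L,\Theta$ are called $Y_+,\Lambda_Y,\Theta_Y$ and $\alpha=1+b$. For a weight $G$, let
\[
\tau_G=\sum_\lambda \frac{J_\lambda(\mathbf p)J_\lambda(\mathbf q)}{j_\lambda}\prod_{\square\in\lambda}G(c(\square)).
\]
Then $\alpha k\,\partial\tau_G/\partial q_k=\Theta\,(YG(L))^k\,\tau_G$ for every $k\ge1$, the operators acting on $\mathbf p$. Take $G(c)=(1+\hbar c)^{-1}$, expanded in $\hbar$. By the Cauchy identity, $\tau_G=\sum_\nu q_\nu\,\Cc_\hbar^{-1}p_\nu/(\alpha^{\ell(\nu)}z_\nu)$. Comparing the coefficients of the $q_\nu$ gives
\begin{equation}\label{CD}
\Cc_\hbar^{-1}\,p_k=\Theta\bigl(Y(1+\hbar L)^{-1}\bigr)^k\,\Cc_\hbar^{-1}\qquad\text{as operators on }\Sc .
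\end{equation}
In each degree this is an identity between rational functions of $\hbar$.

We now freeze the moments $m_k$ and let $\hbar$ be a complex variable. Put
\begin{equation}\label{Khbar}
K_\nu(\hbar)=\hbar^\ell\,\bigl(\Cc_\hbar^{-1}p_\nu\bigr)\big|_{p_k=m_k/\hbar},
\end{equation}
so that $K_\nu(1/N)=K_\nu(A)$. Define
\[
M=\sum_{k\ge1}m_kY^{*k},\qquad \Theta_m(y^kf)=m_{k+1}f\quad(f\in\Sc),\qquad Q=(1+M+\hbar L)^{-1}.
\]

\begin{proposition}\label{Pop}
For $\nu\vdash n$,
\begin{equation}\label{opform}
K_\nu(\hbar)=\langle1,T_{\nu_1}\cdots T_{\nu_\ell}1\rangle,\qquad T_k=(\Theta_m+\hbar\,\Theta Y)\,Q\,(YQ)^{k-1}.
\end{equation}
This function is regular at $\hbar=0$, where it equals $\kappa_\nu$. Its Taylor coefficients $K_{\nu,i}$ are polynomials in $\alpha,m_1,\dots,m_n$. If $\Omega_n$ is the set of boxes $(i,j)$ with $ij\le n$, then $K_\nu(\hbar)\prod_{\square\in\Omega_n}(1+\hbar c(\square))$ is a polynomial in $\hbar$.
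\end{proposition}

\begin{proof}
By \eqref{CD}, $\hbar^\ell\Cc_\hbar^{-1}p_\nu$ is obtained by applying to $1$ the operators $\hbar\Theta(Y(1+\hbar L)^{-1})^{\nu_i}$. Let $\Sigma$ be the automorphism of $\Fc$ which fixes $y$ and sends $p_k$ to $p_k+m_k/\hbar$. It commutes with $p_k^*$, $Y$, $Y^*$ and $y\partial_y$. Therefore
\[
\Sigma(1+\hbar L)\Sigma^{-1}=1+M+\hbar L,\qquad \Sigma\,\hbar\Theta Y\,\Sigma^{-1}=\Theta_m+\hbar\Theta Y .
\]
The value of $f\in\Sc$ at $p_k=m_k/\hbar$ is $\langle1,\Sigma f\rangle$, and \eqref{opform} follows.

Since $M$ is nilpotent on $\Fc_n$, the operator $Q$ is regular at $\hbar=0$, with Taylor coefficients polynomial in $\alpha$ and the moments. At $\hbar=0$, the series $V=\sum_{k\ge0}x^kQ(YQ)^k1$ is the unique solution of $(1+M)V=1+xYV$. If $x=wg(w)$, one checks that $V=g(w)^{-1}(1-wy)^{-1}$ is a solution. Hence $\sum_{k\ge1}x^kT_k1=x\Theta_mV=g(w)-1$. By \eqref{free}, $T_k1$ is the constant $\kappa_k$, and so $K_\nu(0)=\kappa_\nu$.

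Finally, every Young diagram with $n$ boxes lies in $\Omega_n$. By \eqref{Khbar}, the product in the statement is a Laurent polynomial in $\hbar$, and we have just seen that it is regular at $0$.
\end{proof}

\section{The topological expansion, uniformly in the degree}\label{secunif}

In this section the $m_k$ are the moments of a matrix $A\in\Bc_N$. Replace each eigenvalue inside the disc by its Poisson kernel. This gives a probability measure $\mu$ on the unit circle with $\int y^kd\mu=m_k$ for all $k\ge1$.

\subsection{Imaginary $N$}

When $\hbar$ is imaginary, the term $\hbar L$ is skew-adjoint. It then drops out of the basic energy estimate, however large it is.

\begin{lemma}\label{Limag}
For $\hbar\in i\mathbb R$, we have $|K_\nu(\hbar)|\le2^{n-\ell}\bigl(1+2\sqrt{\alpha n}\,|\hbar|\bigr)^{\ell-1}$. In particular $|\kappa_n|\le2^{n-1}$.
\end{lemma}

\begin{proof}
Let $v\in\Fc_n$, viewed as an $\Sc$-valued polynomial in $y$, and let $f=(1+M+\hbar L)v$. Then
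\begin{equation}\label{energy}
\|f\|^2-\|f-v\|^2=2\re\langle v,f\rangle-\|v\|^2=\langle v,(1+M+M^*)v\rangle=\int\|v(y)\|^2d\mu(y).
\end{equation}
The right-hand side is non-negative, so $\|v\|\le2\|f\|$. Thus $Q$ exists on $\Fc_n$ and $\|Q\|\le2$. Moreover $\Theta_mv=\int y\,v(y)\,d\mu(y)$. The Cauchy--Schwarz inequality and \eqref{energy} give $\|\Theta_mv\|\le\|f\|$, that is, $\|\Theta_mQ\|\le1$.

Next, $(\Theta Y)(\Theta Y)^*=\sum_kp_kp_k^*$ is $\alpha$ times the degree operator on $\Sc$. Hence $\|\Theta Y\|\le\sqrt{\alpha n}$ on $\Fc_{n-1}$, and in \eqref{opform} the operator $\Theta Y$ only acts on this space. Each factor $T_k$ therefore contributes at most $2^{k-1}(1+2\sqrt{\alpha n}\,|\hbar|)$. In the leftmost factor the term $\hbar\Theta Y$ can be omitted, because its range is orthogonal to $1$.
\end{proof}

\subsection{Back to real $N$}

\begin{lemma}\label{Lmax}
Let $\re\hbar\ge0$, and suppose that $|\hbar c|<1$ for all the contents $c$ in the product below. Then
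\begin{equation}\label{PL}
|K_\nu(\hbar)|\le2^{n-1}\bigl(1+2\sqrt{\alpha n}\,|\hbar|\bigr)^{\ell-1}\prod_{\square\in\Omega_n,\ c(\square)<0}\frac{1+|\hbar c(\square)|}{1-|\hbar c(\square)|}.
\end{equation}
The same holds for $\re\hbar\le0$, with the product taken over $c(\square)>0$.
\end{lemma}

\begin{proof}
By Proposition \ref{Pop}, the rational function
\[
\Phi(\hbar)=\frac{K_\nu(\hbar)}{(1+2\sqrt{\alpha n}\,\hbar)^{\ell-1}}\prod_{\square\in\Omega_n,\ c(\square)<0}\frac{1+\hbar c(\square)}{1-\hbar c(\square)}
\]
has no pole in the closed right half-plane. On the imaginary axis the product has modulus $1$. Lemma \ref{Limag} and the inequality $1+|t|\le2|1+it|$ then give $|\Phi|\le2^{n-1}$ on that axis. In particular $\Phi$ is regular at infinity, and the maximum principle extends the bound to the half-plane. For the left half-plane, use the positive contents and the factor $1-2\sqrt{\alpha n}\,\hbar$.
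\end{proof}

\begin{proof}[Proof of point 1 of Theorem \ref{T1}]
By continuity we may assume $\alpha>0$. Let $E$ be the exponential factor in \eqref{main}. We apply Lemma \ref{Lmax} twice.

First take $\hbar=1/N$. Column $j$ of $\Omega_n$ has at most $n/j\le N$ boxes, and a negative content in row $i$ satisfies $|c|\le i-1$. For $0\le t\le1$ we have $\int_0^t\log\frac{1+s}{1-s}\,ds\le t^2\log4$. Indeed, the integral divided by $t^2$ is a power series with non-negative coefficients, equal to $\log4$ at $t=1$. The logarithm of the product in \eqref{PL} is therefore at most
\[
\sum_{j\ge1}N\int_0^{n/(jN)}\log\frac{1+s}{1-s}\,ds\le\frac{\pi^2\log4}{6}\,\frac{n^2}N\le2.3\,\frac{n^2}N .
\]
Hence
\begin{equation}\label{apriori}
|K_\nu(A)|\le2^{n-1}E .
\end{equation}

Next take $|\hbar|\le1/(\gamma n^2)$. On $\Omega_n$ we have $|c|\le\gamma(n-1)$, so $|\hbar c|\le1/4$. The sum of $|c|$ over the contents of either sign is at most $\gamma\sum_j\frac12(n/j)^2=\gamma\pi^2n^2/12$. Since $\log\frac{1+s}{1-s}\le2.1s$ on $[0,1/4]$, the product in \eqref{PL} is at most $e^{1.73}$. Also $2(\ell-1)\sqrt{\alpha n}\,|\hbar|\le2(n-1)n^{-3/2}\le0.77$. Thus $|K_\nu(\hbar)|\le7\cdot2^n$ on this disc, and Cauchy's inequality gives
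\[
|K_{\nu,i}|\le7\cdot2^n(\gamma n^2)^i .
\]

Put $\delta=\gamma n^2/N$. If $\delta\le1/2$, the Taylor series converges at $\hbar=1/N$ and its remainder is at most $14\cdot2^n\delta^q$. If $\delta>1/2$, then $\sum_{i<q}\delta^i\le2(2\delta)^q$, and by \eqref{apriori} the remainder is at most $2^n(2\delta)^q(E/2+14)$. Both cases give \eqref{main}.
\end{proof}

\subsection{The generating polynomial}

\begin{proof}[Proof of points 2 and 3 of Theorem \ref{T1}]
Take $q=\ell=1$ in \eqref{main}. For $n\le N$ this gives $\|K_n-\kappa_n\|_N\le30\gamma n^2(2e^{2.3})^n/N$, and $2e^{2.3}<20$. Summing over $n$, and using $|\kappa_n|\le2^{n-1}$ for $n>N$, proves point 2.

For point 3 we may again assume $\alpha>0$. Let the eigenvalues of $A$ be the $N$-th roots of unity. Then $p_k(A)=0$ for $k<N$ and $p_N(A)=N$, so that
\[
K_N(A)=\frac{\langle p_N,\Cc_{1/N}^{-1}p_N\rangle}{\alpha N}=\sum_{\lambda\vdash N}\frac{\langle p_N,J_\lambda\rangle^2}{\alpha N\,j_\lambda\,C_\lambda(1/N)} .
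\]
All the terms are non-negative. For $\lambda=(1^N)$ we have $\langle p_N,J_\lambda\rangle=\pm\alpha N!$ and $C_\lambda(1/N)=N!/N^N$. By \eqref{column}, this term equals $N^{N-1}/\prod_{i=1}^{N-1}(\alpha+i)$, which is $e^{N+{\rm O}(\log N)}$ at fixed $\alpha$. Finally, $\max_{|x|=r}|\Pc^{(N)}(A;x)|\ge r^N|K_N(A)|$ by Cauchy's inequality.
\end{proof}

\section{Sharp estimates in the unitary case}\label{secunit}

From now on $\beta=2$.

\subsection{An integral formula}

For every $n\ge1$, let $K_n(A)$ denote the coefficient of $x^n$ in \eqref{genint}. Let $H_\lambda$ be the product of the hook lengths of $\lambda$. Recall that $e^{N\Tr X}=\sum_\lambda N^{|\lambda|}s_\lambda(X)/H_\lambda$, that $p_n=\sum_j(-1)^js_{(n-j,1^j)}$, and that $s_\lambda(\mathbb I)=N^{|\lambda|}C_\lambda(1/N)/H_\lambda$. Schur orthogonality then gives
\begin{equation}\label{hook}
K_n(A)=N^{n-1}\sum_{j=0}^{\min(n,N)-1}(-1)^j\frac{(N-j-1)!}{(N+n-j-1)!}\,s_{(n-j,1^j)}(A).
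\end{equation}
For $n\le N$ this agrees with \eqref{def}, as shown in \cite{LZ}. The terms with $n>N$ will be needed in Section \ref{secgen}.

\begin{proposition}
Let $\phi_s(w)=\prod_{i=1}^N\dfrac{s-a_iw}{1-a_iw}$. For every $n\ge2$,
\begin{equation}\label{int}
K_n(A)=-\frac{N^{n-1}}{(n-1)!}\int_0^1(1-s)^{n-2}\,[w^n]\phi_s(w)\,ds .
\end{equation}
If $A\in\Bc_N$ and $0<s<1$, then
\begin{equation}\label{blaschke}
\bigl|[w^n]\phi_s\bigr|\le s^{(N-n)/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $h_k$ be the complete symmetric functions. Pieri's rule gives
\begin{equation}\label{pieri}
[w^n]\phi_s=\sum_j(-1)^js^{N-j}e_jh_{n-j}=-(1-s)\sum_{j<\min(n,N)}(-1)^js^{N-j-1}s_{(n-j,1^j)}(A).
\end{equation}
Integrating with Euler's Beta function yields \eqref{hook}, which proves \eqref{int}. For \eqref{blaschke}, use the identity
\[
s|1-u|^2-|s-u|^2=(1-s)(s-|u|^2).
\]
It shows that $|\phi_s(w)|\le s^{N/2}$ on the circle $|w|=\sqrt s$, and Cauchy's inequality concludes.
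\end{proof}

\subsection{The size of the precursors}

\begin{proof}[Proof of point 1 of Theorem \ref{T2}]
Insert \eqref{blaschke} in \eqref{int}. Since
\[
\int_0^1(1-s)^{n-2}s^{(N-n)/2}ds=(n-2)!\prod_{j=1}^{n-1}\frac2{N-n+2j},
\]
we obtain \eqref{Ubound}.

Now let $n=2k$ and $N$ be even, and let $A$ have the eigenvalues $1$ and $-1$ with equal multiplicities. Then $e_j$ and $h_j$ vanish for odd $j$, while
\[
e_{2i}=(-1)^i\frac{N(N-2)\cdots(N-2i+2)}{2^ii!},\qquad h_{2i}=\frac{N(N+2)\cdots(N+2i-2)}{2^ii!}.
\]
Integrating the first sum in \eqref{pieri} gives
\[
K_{2k}(A)=-\frac{N^{2k}}{(2k-1)2^kk!}\sum_{i=0}^k(-1)^i\binom kif_k(N-2i),\qquad f_k(X)=\prod_{j=1}^k\frac1{X+2j-1}.
\]
We have $f_l(X)-f_l(X-2)=-2l\,f_{l+1}(X-2)$. Iterating, the sum equals $(-2)^k\frac{(2k-1)!}{(k-1)!}f_{2k}(N-2k)$. Therefore
\begin{equation}\label{bern}
K_{2k}(A)=\frac{(-1)^{k-1}}{2(2k-1)}\binom{2k}k\prod_{j=1}^k\Bigl(1-\frac{(2j-1)^2}{N^2}\Bigr)^{-1}.
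\end{equation}
The product in \eqref{Ubound} equals $\prod_{j=1}^{k-1}(1-4j^2/N^2)^{-1}$, which is smaller than the product in \eqref{bern}. As $\binom{2k}k\ge4^k/(2\sqrt k)$, we get $|K_n(A)|\ge u_{n,N}/\sqrt{2n}$.
\end{proof}

\begin{remark}
If $n,N\to\infty$ through even values with $n/N\to t\in(0,1]$, it follows that
\[
\|K_n\|_N^{1/n}\longrightarrow2\exp\Bigl(-\frac1{2t}\int_0^t\log(1-s^2)\,ds\Bigr).
\]
This rate increases from $2$ to $e$. By point 9 of \cite[Theorem 1]{LZ}, the estimates of this section apply equally to $N^{n-1}\int DU\,A^U_{12}A^U_{23}\cdots A^U_{n1}$, where $A^U=UAU^\dagger$.
\end{remark}

\subsection{The distance to the free cumulants: upper bound}

Let $D=w\partial_w$. We let $D$, and multiplication by $g$, act on $\C[w]/(w^{n+1})$, in which the monomials are taken orthonormal.

\begin{lemma}
For $n\ge2$, the rational function \eqref{Khbar} satisfies
\begin{equation}\label{prod}
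K_n(\hbar)=-\frac1{n-1}[w^n]\,Q_1\cdots Q_{n-1}1,\qquad Q_k=(g+E_k)^{-1},\quad E_k=\hbar(k-D).
\end{equation}
It is even in $\hbar$, and its first two Taylor coefficients are
\begin{equation}\label{coeffs}
\kappa_n=-\frac{[w^n]g^{1-n}}{n-1},\qquad K_{n,2}=\frac n{24}[w^n]\Bigl((n+1)g^{-n-2}D^2g-(n-2)g^{-n-1}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Any values of $m_1,\dots,m_n$ are attained by a complex matrix of any size $N\ge n$. So it suffices to check identities at $\hbar=1/N$, with $N$ a large integer, and to continue them analytically.

With $P(w)=\prod_i(1-a_iw)$ we have $\phi_s=P^{-1}s^{N-D}P$ and $P^{-1}(N-D)P=Ng-D$, as operators applied to $1$. Together with $\int_0^1(1-s)^{n-2}s^Xds=(n-2)!/\prod_{k=1}^{n-1}(X+k)$, this turns \eqref{int} into \eqref{prod}.

Next substitute $s=e^{-2\tau}$ and $w\mapsto e^{-\tau}w$ in \eqref{int}, and put $\tau=\sigma\hbar/2$. The result is
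\[
K_n(\hbar)=-\frac1{(n-1)!}\int_0^\infty\sigma^{n-2}\Bigl(\frac{\sinh\tau}\tau\Bigr)^{n-2}[w^n]\exp\Bigl(-\sigma-\sigma\sum_{k\ge1}m_kw^k\frac{\sinh k\tau}{k\tau}\Bigr)d\sigma .
\]
The integral converges and is analytic for $|\hbar|<1/n$, and it is even. To second order, the integrand is $\sigma^{n-2}[w^n]e^{-\sigma g}\bigl(1+\frac{\hbar^2\sigma^2}{24}(n-2-\sigma D^2g)\bigr)$. Integrating over $\sigma$ gives \eqref{coeffs}.
\end{proof}

\begin{proposition}\label{Perr}
Let $A\in\Bc_N$, $n\ge2$ and $|\hbar|\le n^{-2}$. Then $|\kappa_n|\le C2^nn^{-3/2}$, and
\begin{align}
|K_n(\hbar)-\kappa_n|&\le C\,2^nn^{5/2}|\hbar|^2,\label{err2}\\
|K_n(\hbar)-\kappa_n-\hbar^2K_{n,2}|&\le C\,2^nn^{13/2}|\hbar|^4.\label{err4}
\end{align}
\end{proposition}

\begin{proof}
The function $g(w)=\frac1N\sum_i(1-a_iw)^{-1}$ has real part at least $1/2$ on the unit disc. Hence $F=1/g$ equals $1-\omega$, where $\omega$ maps the disc to itself and $\omega(0)=0$. Littlewood's subordination theorem \cite[Theorem 1.7]{Du} gives $\|(1-\omega)^j\|_{H^2}\le\|(1-w)^j\|_{H^2}$. Regarding $F$ as an operator on $\C[w]/(w^{n+1})$, we get
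\begin{equation}\label{little}
\|F^{*j}w^n\|=\|F^j1\|\le\binom{2j}j^{1/2}\le2^jj^{-1/4}\qquad(j\ge1).
\end{equation}
Splitting $F^{n-1}$ into two nearly equal powers in \eqref{coeffs} gives the bound on $\kappa_n$.

As an operator, $g$ also has real part at least $1/2$. Moreover $\|E_k\|\le(n-1)|\hbar|\le\min(1/4,1/n)$. Therefore $\|Q_k\|\le2e^{4/n}$, and $\|Q_j\cdots Q_l\|\le e^42^{l-j+1}$. Using $Q_k-F=-FE_kQ_k=-Q_kE_kF$ and telescoping twice, we find
\[
Q_1\cdots Q_{n-1}=F^{n-1}-\sum_{j=1}^{n-1}F^jE_jF^{n-j}+\sum_{1\le j\le l\le n-1}F^jE_j\,Q_j\cdots Q_l\,E_lF^{n-l}.
\]
The first sum is the part of order $\hbar$, so it contributes nothing to the even function \eqref{prod}. By \eqref{little}, the second sum contributes at most
\[
\frac{C\,2^n(n|\hbar|)^2}{n-1}\sum_{j\le l}j^{-1/4}(n-l)^{-1/4}\le C\,2^nn^{5/2}|\hbar|^2 .
\]
This is \eqref{err2}. The function $(K_n(\hbar)-\kappa_n)/\hbar^2-K_{n,2}$ is thus bounded by $C2^nn^{5/2}$ on the disc $|\hbar|\le n^{-2}$. It vanishes to second order at $0$, so the Schwarz lemma gives \eqref{err4}.
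\end{proof}

\subsection{The distance to the free cumulants: lower bound}

\begin{proof}[Proof of point 2 of Theorem \ref{T2}]
The upper bounds follow from Proposition \ref{Perr}, and $K_1=\kappa_1$. For the lower bounds we perturb $-\mathbb I$ by a few equally spaced eigenvalues.

Let $n$ be large and $N\ge5n^2$. Put $k=\lfloor n/2\rfloor$, $d=\lfloor N/(10nk)\rfloor\ge1$ and $\varepsilon=dk/N$, so that $\frac1{20n}\le\varepsilon\le\frac1{10n}$. For $|t|\le1$, let $A_t\in\Bc_N$ have as eigenvalues the $k$ roots of $a^k=t$, each repeated $d$ times, together with $N-dk$ copies of $-1$. Then
\[
g=\frac{1-\varepsilon}{1+w}+\frac\varepsilon{1-tw^k}=g_0+\varepsilon tw^k+{\rm O}(t^2),\qquad g_0=\frac{1+\varepsilon w}{1+w}.
\]
By \eqref{coeffs}, the derivatives at $t=0$ are
\begin{align*}
\partial_t\kappa_n&=\varepsilon\,[w^{n-k}]g_0^{-n},\\
\partial_tK_{n,2}&=\frac{\varepsilon n(n+1)}{24}[w^{n-k}]\Bigl((k^2+n-2)g_0^{-n-2}-(n+2)g_0^{-n-3}D^2g_0\Bigr).
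\end{align*}

For $0\le i\le3$ and $n$ large, the absolute values of the non-constant coefficients of $(1+\varepsilon w)^{-n-i}$ sum to $(1-\varepsilon)^{-n-i}-1\le1/8$. Also $\binom{n+i}{n-k}$ is asymptotic to the largest coefficient of $(1+w)^{n+i}$. It follows that $[w^{n-k}]g_0^{-n-i}\asymp2^nn^{-1/2}$. In addition,
\[
g_0^{-n-3}D^2g_0=(1-\varepsilon)\,w(w-1)(1+w)^n(1+\varepsilon w)^{-n-3}
\]
has all its coefficients ${\rm O}(2^nn^{-1/2})$. So for $n\ge n_0$ the term in $k^2$ dominates, and
\[
\partial_t\kappa_n\asymp2^nn^{-3/2},\qquad \partial_tK_{n,2}\asymp2^nn^{5/2}.
\]
Both $\kappa_n(A_t)$ and $K_{n,2}(A_t)$ are polynomials in $t$. By Cauchy's inequality, these derivatives bound $\|\kappa_n\|_N$ and $\|K_{n,2}\|_N$ from below. Hence, for some absolute $c_1>0$, \eqref{err4} gives
\[
\|K_n-\kappa_n\|_N\ge\frac{2^nn^{5/2}}{N^2}\Bigl(c_1-C\frac{n^4}{N^2}\Bigr).
\]
This is the required bound when $n\le c_0\sqrt N$ and $c_0$ is small enough.
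\end{proof}

\section{Convergence to the $\Rc$-transform}\label{secgen}

\subsection{The degrees $n\le N$}

\begin{proof}[Proof of point 3 of Theorem \ref{T2}]
Pairing the factors $j$ and $n-j$ in \eqref{Ubound} shows that $u_{n,N}$ is non-increasing in $N$. Thus
\[
u_{n,N}\le u_{n,n}=\frac{n^n}{(n-1)\,n!}\le2e^nn^{-3/2}.
\]
We use \eqref{err2} for $n\le\sqrt N$. For larger $n$ we use the last bound and $|\kappa_n|\le2^{n-1}$. For $|x|\le r\le1/e$ this yields
\begin{equation}\label{trunc}
|\Pc^{(N)}(A;x)-x\Rc_A(x)|\le\frac C{N^2}\sum_{n\ge1}n^{5/2}(2r)^n+\sum_{n>\sqrt N}\Bigl(2(er)^nn^{-3/2}+(2r)^n\Bigr).
\end{equation}
The right-hand side is ${\rm O}(N^{-2})$ for $r<1/e$, and ${\rm O}(N^{-1/4})$ for $r=1/e$. For $1/e<r<1/2$, the function $x\Rc_A(x)$ is uniformly bounded on $|x|\le r$. By point 3 of Theorem \ref{T1}, $\Pc^{(N)}$ is not. So convergence fails for every $r>1/e$.
\end{proof}

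\subsection{The degrees $n>N$}

\begin{proof}[Proof of point 4 of Theorem \ref{T2}]
Let $0<r=|x|\le r_*$ and $\varrho=r/(1+r)$. We claim that
\begin{equation}\label{tailcoef}
|[w^n]\phi_s|\le r^N\varrho^{-n}\qquad(n>N,\ 0<s<1).
\end{equation}
If $s\ge\varrho^2$, this follows from \eqref{blaschke}, since $s^{(N-n)/2}\le\varrho^{N-n}$ and $\varrho\le r$. Now let $s<\varrho^2$. The map $u\mapsto(s-u)/(1-u)$ sends $|u|\le\varrho$ onto a disc symmetric about the real axis. Its maximal modulus is therefore attained at $u=\pm\varrho$, and equals
\[
\max\Bigl(\frac{\varrho-s}{1-\varrho},\frac{\varrho+s}{1+\varrho}\Bigr)\le\frac\varrho{1-\varrho}=r .
\]
Cauchy's inequality on $|w|=\varrho$ proves \eqref{tailcoef}.

We insert \eqref{tailcoef} in \eqref{int} and use $\int_0^1(1-s)^{n-2}ds\le1/N$. This gives
\[
\sum_{n>N}|K_n(A)|r^n\le\frac{r^N}N\sum_{n\ge1}\frac{N^{n-1}(1+r)^n}{(n-1)!}=\frac{1+r}N\bigl(re^{1+r}\bigr)^N .
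\]
Since $r_*<1/e$, adding \eqref{trunc} proves \eqref{disc}.

It remains to treat $A=\mathbb I$, for which $\Rc_A=1$. The hook $(n-j,1^j)$ has $H_\lambda=n\,j!\,(n-1-j)!$, so \eqref{hook} becomes
\[
K_n(\mathbb I)=\frac{N^{n-1}}{n!}\sum_{j<\min(n,N)}(-1)^j\binom{n-1}j .
\]
This vanishes for $2\le n\le N$, and equals $(-1)^{N-1}\frac{N^{n-1}}{n!}\binom{n-2}{N-1}$ for $n>N$. Writing $n=N+1+k$, we get for $0<x<1$
\[
|\Kc^{(N)}(\mathbb I;x)-1-x|=\frac{x^{N+1}N^N}{(N-1)!}\sum_{k\ge0}\frac{(Nx)^k}{k!\,(N+k)(N+k+1)}\ge\frac{x^{N+1}N^N}{(N-1)!}\,\frac{e^{Nx}}{(N+Nx+1)^2}.
\]
The last step is Jensen's inequality for a Poisson variable of mean $Nx$. By Stirling's formula, the right-hand side is $\asymp xN^{-3/2}(xe^{1+x})^N$. It grows exponentially when $x>r_*$.
\end{proof}

\begin{remark}
The point $-r_*$ is the point nearest to the origin on Szeg\H{o}'s curve $|ze^{1-z}|=1$, $|z|\le1$, where the rescaled zeros of the partial sums of the exponential accumulate \cite{Sz}. Here the radius is determined by the terms of degree $n>N$ in \eqref{genint}. Discarding them enlarges the disc of convergence from $r_*$ to $1/e$.
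\end{remark}

\section{Discussion}\label{secdisc}

\subsection{Optimal constants for $\beta\neq2$}

Theorem \ref{T1} places the largest radius of uniform convergence of $\Pc^{(N)}$ between $1/20$ and $1/e$, for every $\beta$. We expect it to be $1/e$ in all cases, but we have proved this only for $\beta=2$. The estimate at imaginary $N$ holds for any probability measure on the disc. The sharp bound \eqref{blaschke} uses in addition that the eigenvalues have integer multiplicities, and we do not know how to exploit this for other $\beta$. We also do not claim that the powers of $n$ in \eqref{main} are optimal. For $\beta=2$ and $\nu=(n)$, Theorem \ref{T2} gives smaller ones.

\subsection{Hermitian matrices}

All our upper bounds hold for Hermitian matrices, and the examples showing that \eqref{Ubound} and $r_*$ are optimal are Hermitian. The matrices which produce the threshold $\sqrt N$ are not. In the Hermitian example \eqref{bern}, $\log(K_n/\kappa_n)$ is asymptotic to $n^3/(6N^2)$ for even $n\to\infty$ with $n={\rm o}(N)$. The corresponding threshold for Hermitian matrices therefore lies between $N^{1/2}$ and $N^{2/3}$. We leave its value open.

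\end{document}
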